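\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bZ}{\overline{\mathbb{Z}}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\SD}{\mathbf{SD}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\SDj}[1]{\textup{(SD$_\vee^{#1}$)}}
\newcommand{\SDm}[1]{\textup{(SD$_\wedge^{#1}$)}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\dep}{\rightsquigarrow}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfw}{\mathsf{w}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
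\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}{Problem}

\begin{document}

\title[Semidistributive varieties of finite height]%
{The Finite Height Conjecture fails for\\
semidistributive varieties of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 06B20. Secondary: 06B05, 06B25, 08B05, 08B15}
\keywords{Lattice, variety, semidistributive, finite height, cover,
inherently nonfinitely based, word problem}

\begin{abstract}
A variety of lattices has \emph{finite height} if it has only finitely
many subvarieties. Let $\SD_3$ be the variety defined by the third
J\'onsson--Rival identity and its dual. All its members are
semidistributive. We find inside $\SD_3$:
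\begin{itemize}
\item[(1)] An infinite, finitely generated lattice whose variety has
finite height. So the Finite Height Conjecture fails for
semidistributive varieties.

\item[(2)] A finitely generated variety that has, within $\SD_3$,
infinitely many finitely generated covers and $2^{\aleph_0}$ other
covers.

\item[(3)] An inherently nonfinitely based, locally finite variety.

\item[(4)] A finitely based variety with undecidable equational theory.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A lattice is \emph{semidistributive} if it satisfies the implication
\[
x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z)
\]
and its dual. A variety of lattices is semidistributive if all its
members are. Define lattice terms by $y^{(0)}=y$, $z^{(0)}=z$, and
\[
y^{(k+1)}=y\wedge(x\vee z^{(k)}),\qquad
z^{(k+1)}=z\wedge(x\vee y^{(k)}).
\]
Let \SDj{k} be the identity $y^{(k)}\leq x\vee(y\wedge z)$, let \SDm{k}
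be its dual, and let $\SD_k$ be the variety defined by the two. Since
$x\vee y=x\vee z$ implies $y^{(k)}=y$, the variety $\SD_k$ is
semidistributive. Conversely, by B. J\'onsson and I. Rival \cite{JoRi},
every semidistributive variety is contained in some $\SD_k$. The members
of $\SD_1$ are the distributive lattices.

By B. J\'onsson \cite{Jons}, a \emph{finitely generated} variety, that
is, a variety generated by a finite lattice, has \emph{finite height},
that is, only finitely many subvarieties. The converse statement is known
as the \emph{Finite Height Conjecture}. Much of the evidence for it came
from semidistributive varieties, see \cite{JoRi}, H. Rose \cite{Rose},
J.\,B. Nation \cite{Nat85,Nat90}, and the account in P. Jipsen and
H. Rose \cite{JiRo}. For general lattices it was refuted by Nation
\cite{Nat96}.

\begin{known}\label{K:Nation}
Some infinite, subdirectly irreducible lattice generates a variety of
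finite height.
\end{known}

Nation also obtains there a variety of finite height with infinitely many
covers. A locally finite variety is \emph{inherently nonfinitely based}
if no finitely based, locally finite variety contains it. The next result
is due to R. Freese, G.\,F. McNulty, and J.\,B. Nation \cite{FMN}, who
later found a modular example \cite{FMN2}.

\begin{known}\label{K:FMN}
There is an inherently nonfinitely based variety of lattices.
\end{known}

A third failure of finiteness was discovered by R. Freese \cite{Free}.

\begin{known}\label{K:Freese}
The equational theory of modular lattices is undecidable.
\end{known}

To our knowledge, the semidistributive case of the Finite Height
Conjecture has remained open, and no semidistributive analogue of
Theorem~\ref{K:FMN} or Theorem~\ref{K:Freese} was known. Here we show
that all three phenomena already occur in $\SD_3$.
\begin{itemize}
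\item[(1)] An explicit infinite, ten-generated lattice in $\SD_3$
generates a variety of finite height (Theorem~\ref{T:FHC}).

\item[(2)] A finitely generated subvariety of $\SD_3$ has, within
$\SD_3$, infinitely many finitely generated covers and $2^{\aleph_0}$
covers that are not generated by their finite members
(Theorem~\ref{T:Covers}).

\item[(3)] Some locally finite subvariety of $\SD_3$ is inherently
nonfinitely based (Theorem~\ref{T:INFB}).

\item[(4)] Some finitely based subvariety of $\SD_3$ has an undecidable
equational theory (Theorem~\ref{T:Undec}).
\end{itemize}

Results (1) and (2) follow from Theorem~\ref{T:Interval}: for each
$m\geq1$, the lattice of all varieties of bounded distributive lattices
with $m$ automorphisms is isomorphic to an interval of subvarieties of
$\SD_3$, whose least element is finitely generated. We associate with
each such algebra $D$ a lattice $L(D)\in\SD_3$. The central step is the
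Dichotomy Lemma (Lemma~\ref{L:Dich}), by which a sublattice of $L(D)$
either comes from a subalgebra of $D$ or lies in a fixed finitely
generated variety.

Several ingredients have earlier sources. The lattice $L(D)$ extends
A. Day's doubling of intervals \cite{Day}. Our lower and upper pairs are
modeled on the two orderings of a factorization system, in the sense of
N. Reading, D.\,E. Speyer, and H. Thomas \cite{RST}. The congruences of
Section~\ref{S:Acyclic} imitate those defined by sets closed under
join-dependency, see \cite[Chapter~II]{FJN}. The idea of producing a
shift by going around a cycle comes from \cite{Nat96,FMN}, and that of
writing a group presentation into lattice identities from \cite{Free}.

Apart from the existence of a finitely presented group with unsolvable
word problem, the only substantial result that we use is J\'onsson's Lemma
\cite{Jons}: if $A$ is a subalgebra of $\prod_kA_k$ in a
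congruence-distributive variety and $A/\theta$ is subdirectly
irreducible, then $\theta$ contains the kernel of the natural map from
$A$ to some ultraproduct of the $A_k$. We also use its standard
consequences, for varieties of lattices with finitely many additional
operations. Such varieties form a distributive lattice. A subdirectly
irreducible member of a join of two of them lies in one of the two. A
variety is finitely generated if and only if there is a finite bound on
the size of its subdirectly irreducible members.

The variety generated by an algebra $A$ is written $\Var(A)$. We put
$\bZ=\ZZ\cup\set{-\infty,+\infty}$. In a bounded lattice, the empty join
is $0$ and the empty meet is $1$.

\section{The construction}\label{S:Constr}

\begin{definition}\label{D:Scheme}
A \emph{scheme} consists of a finite set $U$, a finite poset $(I,\utr)$
without three-element chains, subsets $E_i\subseteq K_i\subseteq U$ for
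$i\in I$, and a partition of the pairs $i\tr j$ into \emph{lower} and
\emph{upper} pairs, such that
\[
E_j\subseteq E_i\ \text{ if }i\tr j\text{ is lower},\qquad
K_j\subseteq K_i\ \text{ if }i\tr j\text{ is upper}.
\]
An index $i\in I$ is \emph{active} at a subset $X$ of $U$ if
$E_i\subseteq X\subseteq K_i$. We write $I(X)$ for the set of indices
active at $X$.
\end{definition}

Until the end of Section~\ref{S:Acyclic} we fix a scheme, a bounded
distributive lattice~$D$, and automorphisms $g_{ij}$ of $D$, for
$i\utr j$, with $g_{ii}$ the identity. As $I$ has no three-element chain,
\begin{equation}\label{Eq:Comp}
g_{ik}=g_{jk}\circ g_{ij}\quad\text{whenever }i\utr j\utr k.
\end{equation}

\begin{definition}\label{D:L(D)}
Let $L(D)$ be the set of all pairs $x=(X,(x_i)_{i\in I(X)})$, with
$X\subseteq U$ and $x_i\in D$, such that $g_{ij}(x_i)\leq x_j$ for all
$i\utr j$ in $I(X)$. We call $X$ the \emph{support} and the $x_i$ the
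\emph{coordinates} of $x$. The supports of $x$, $y$, $z$, \dots\ are
always written $X$, $Y$, $Z$, \dots. We put $x\leq y$ if $X\subseteq Y$
and
\[
g_{ij}(x_i)\leq y_j\quad
\text{for all }i\in I(X)\text{ and }j\in I(Y)\text{ with }i\utr j.
\]
\end{definition}

The elements with support $X$ form the \emph{fiber} over $X$. On a fiber,
$\leq$ is the coordinatewise ordering. We denote by $0_X$ and $1_X$ the
least and the largest element of that fiber.

The construction is self-dual. Reverse $\utr$, exchange lower and upper
pairs, replace $(E_i,K_i)$ by $(U\setminus K_i,U\setminus E_i)$, dualize
$D$, and invert the $g_{ij}$. Then complementation of supports identifies
the resulting structure with the dual of $L(D)$. This duality exchanges
the following two families of maps from $L(D)$ to $D$:
\begin{align*}
\rho_j(x)&=\bigvee\setm{g_{ij}(x_i)}{i\in I(X),\ i\utr j}
&&\text{if }X\subseteq K_j,&\rho_j(x)&=1\text{ otherwise};\\
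\lambda_i(x)&=\bigwedge\setm{g_{ij}^{-1}(x_j)}{j\in I(X),\ i\utr j}
&&\text{if }E_i\subseteq X,&\lambda_i(x)&=0\text{ otherwise}.
\end{align*}
By definition, if $X\subseteq W$, then
\begin{equation}\label{Eq:Order}
x\leq w\ \Longleftrightarrow\ \rho_j(x)\leq w_j\text{ for all }j\in I(W).
\end{equation}

\begin{lemma}\label{L:Lattice}
The relation $\leq$ is a lattice ordering of $L(D)$. The join $x\vee y$
has support $X\cup Y$ and coordinates $\rho_j(x)\vee\rho_j(y)$. The meet
$x\wedge y$ has support $X\cap Y$ and coordinates
$\lambda_i(x)\wedge\lambda_i(y)$.
\end{lemma}

\begin{proof}
Reflexivity and antisymmetry only involve one fiber, so they are clear.
Let $x\leq y\leq z$, and let $i\in I(X)$ and $j\in I(Z)$ with $i\utr j$.
Then $E_i\subseteq Y\subseteq K_j$. If $i=j$ or $i\tr j$ is upper, then
$i\in I(Y)$ and $g_{ij}(x_i)\leq g_{ij}(y_i)\leq z_j$. If $i\tr j$ is
lower, then $j\in I(Y)$ and $g_{ij}(x_i)\leq y_j\leq z_j$. Hence
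$x\leq z$.

By \eqref{Eq:Comp}, we have
\begin{equation}\label{Eq:rho}
g_{ij}(\rho_i(x))\leq\rho_j(x)\quad
\text{whenever }i\utr j\text{ and }X\subseteq K_i\cap K_j.
\end{equation}
So the support $Z=X\cup Y$ and the coordinates
$z_j=\rho_j(x)\vee\rho_j(y)$ define an element $z$ of $L(D)$. It lies
above $x$ and $y$ by \eqref{Eq:Order}. Let $w\geq x,y$, and let
$i\in I(Z)$ and $j\in I(W)$ with $i\utr j$. By \eqref{Eq:rho} and
\eqref{Eq:Order}, $g_{ij}(z_i)\leq\rho_j(x)\vee\rho_j(y)\leq w_j$. Thus
$z\leq w$, and $z=x\vee y$. The assertion on meets is dual.
\end{proof}

In particular, the support map is a homomorphism onto the Boolean lattice
of subsets of $U$, and $0_X\vee0_Y=0_{X\cup Y}$ and
$1_X\wedge1_Y=1_{X\cap Y}$.

For $i\in I$ and $d\in D$, let $b_i(d)$ be the element with support $E_i$
whose coordinate at $j\in I(E_i)$ is $g_{ij}(d)$ if $i\utr j$, and $0$
otherwise. It belongs to $L(D)$ by \eqref{Eq:Comp}.

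\begin{lemma}\label{L:Basic}
Let $x\in L(D)$ and $i$, $j\in I$.
\begin{itemize}
\item[(i)] If $i\in I(X)$, then $\lambda_i(x)=\rho_i(x)=x_i$.

\item[(ii)] If $X\subseteq K_j$ and $j\notin I(X)$, then only upper pairs
occur in the join defining $\rho_j(x)$. If $E_i\subseteq X$ and
$i\notin I(X)$, then only lower pairs occur in the meet defining
$\lambda_i(x)$.

\item[(iii)] The map $\lambda_i$ preserves binary meets.

\item[(iv)] $x=0_X\vee\bigvee_{k\in I(X)}b_k(x_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is immediate from the definition of $L(D)$.

(ii) If $k\in I(X)$ and $k\tr j$ is lower, then
$E_j\subseteq E_k\subseteq X\subseteq K_j$, so $j\in I(X)$. The second
assertion is dual.

(iii) and (iv). By \eqref{Eq:Comp} and since $i\in I(E_i)$, the
inequality $b_i(d)\leq x$ holds if and only if $E_i\subseteq X$ and
$d\leq\lambda_i(x)$. This gives
$\lambda_i(x\wedge y)=\lambda_i(x)\wedge\lambda_i(y)$ when
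$E_i\subseteq X\cap Y$; otherwise both sides are $0$. It also shows that
the join in (iv) lies below $x$. That join has support $X$, and its
coordinate at $k$ is at least $x_k$.
\end{proof}

\section{The identity \SDj{3}}\label{S:SD}

\begin{proposition}\label{P:SD}
The lattice $L(D)$ belongs to $\SD_3$.
\end{proposition}

\begin{proof}
By duality it suffices to verify \SDj{3}. Let $x$, $y$, $z\in L(D)$ and
put $w=x\vee(y\wedge z)$. For $k\geq1$, the elements $y^{(k)}$ and
$z^{(k)}$ have supports $Y\cap(X\cup Z)$ and $Z\cap(X\cup Y)$. These are
contained in $W$, and both $x\vee y^{(k)}$ and $x\vee z^{(k)}$ have
support~$W$.

We first observe that, for $j\in I(W)$ and $k\geq1$,
\begin{equation}\label{Eq:Step}
\rho_j(z^{(k)})\leq\lambda_j(z)\vee w_j\ \Longrightarrow\
\lambda_j(y^{(k+1)})\leq w_j.
\end{equation}
Indeed, $\rho_j(x)\leq w_j$ by \eqref{Eq:Order}, so Lemma~\ref{L:Basic}
and the distributivity of $D$ give
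\begin{align*}
\lambda_j(y^{(k+1)})
&=\lambda_j(y)\wedge\bigl(\rho_j(x)\vee\rho_j(z^{(k)})\bigr)\\
&\leq\lambda_j(y)\wedge(\lambda_j(z)\vee w_j)
\leq\lambda_j(y\wedge z)\vee w_j=w_j.
\end{align*}

Next, let $v\in L(D)$ with $V\subseteq W$, and let $j\in I(W)$. If
$i\in I(V)$ and $i\tr j$ is upper, then
$E_i\subseteq W\subseteq K_j\subseteq K_i$, so $i\in I(W)$. Hence
Lemma~\ref{L:Basic}(i),(ii) yields
\begin{equation}\label{Eq:rholambda}
\rho_j(v)\leq\lambda_j(v)\vee
\bigvee\setm{g_{ij}(\lambda_i(v))}{i\in I(W),\ i\tr j}.
\end{equation}

Let $i\in I(W)$ be minimal in $I$. By \eqref{Eq:rholambda},
$\rho_i(z^{(1)})\leq\lambda_i(z^{(1)})\leq\lambda_i(z)$, so
$\lambda_i(y^{(2)})\leq w_i$ by \eqref{Eq:Step}. By symmetry,
$\lambda_i(z^{(2)})\leq w_i$. As $y^{(3)}\leq y^{(2)}$, we also have
$\lambda_i(y^{(3)})\leq w_i$.

Now let $j\in I(W)$ be arbitrary. Every $i\tr j$ in $I(W)$ is minimal in
$I$ and satisfies $g_{ij}(w_i)\leq w_j$. So \eqref{Eq:rholambda} gives
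\[
\rho_j(v)\leq\lambda_j(v)\vee w_j\quad
\text{for }v\in\set{z^{(2)},y^{(3)}}.
\]
The case $v=z^{(2)}$, together with \eqref{Eq:Step}, shows that
$\lambda_j(y^{(3)})\leq w_j$. The case $v=y^{(3)}$ then shows that
$\rho_j(y^{(3)})\leq w_j$. By \eqref{Eq:Order}, $y^{(3)}\leq w$.
\end{proof}

\section{Acyclic sublattices}\label{S:Acyclic}

\begin{definition}\label{D:Acyclic}
For $i$, $j\in I$, we write $j\dep i$ if either $i\tr j$ is an upper pair
or $j\tr i$ is a lower pair. For a sublattice $M$ of $L(D)$, we put
$I(M)=\bigcup_{x\in M}I(X)$. We call $M$ \emph{acyclic} if the relation
$\dep$ has no cycle within $I(M)$.
\end{definition}

A \emph{point} of $M$ is a pair $(j,P)$, where $j\in I(M)$ and $P$ is a
prime filter of $D$. It has one \emph{successor} for each $i\in I(M)$
with $j\dep i$, namely $(i,g_{ij}^{-1}(P))$ if $i\tr j$, and
$(i,g_{ji}(P))$ if $j\tr i$. A set $R$ of points is \emph{closed} if it
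contains the successors of all its elements. For $x$, $y\in M$, let
$(x,y)\in\theta_R$ mean that $X=Y$ and
\[
x_i\in P\ \Longleftrightarrow\ y_i\in P,\quad
\text{for all }(i,P)\in R\text{ with }i\in I(X).
\]

\begin{lemma}\label{L:thetaR}
If $R$ is closed, then $\theta_R$ is a congruence of $M$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\theta_R$, let $z\in M$, and let $(j,P)\in R$ with
$j\in I(X\cup Z)$; so $X\subseteq K_j$. If $j\in I(X)$, then
$\rho_j(x)=x_j$. Otherwise, by Lemma~\ref{L:Basic}(ii) and since $P$ is
prime, $\rho_j(x)\in P$ holds exactly when $x_i\in Q$ for some successor
$(i,Q)$ of $(j,P)$ with $i\in I(X)$. In both cases, $\rho_j(x)\in P$ is
equivalent to $\rho_j(y)\in P$. By Lemma~\ref{L:Lattice},
$(x\vee z,y\vee z)\in\theta_R$. The argument for meets is dual.
\end{proof}

\begin{corollary}\label{C:Bound}
Let $M$ be acyclic, let $s$ be the number of supports of its elements,
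and put $c=|I(M)|$. The congruences $\theta_R$, for closed sets $R$ with
$|R|\leq2^c$, intersect to zero. Hence $M$ is a subdirect product of
lattices with at most $s\cdot2^{2^c}$ elements.
\end{corollary}

\begin{proof}
A $\dep$-path in $I(M)$ is determined by its set of vertices, so every
point generates a closed set with at most $2^c$ elements. Elements with
different supports are separated by $\theta_\es$. Distinct elements with
the same support differ in some coordinate, thus they are separated by a
point. Finally, $|M/\theta_R|\leq s\cdot2^{|R|}$.
\end{proof}

\section{The scheme of a digraph}\label{S:Digraph}

Let $\Gamma$ be a finite digraph without loops in which some arc leaves
each vertex. Suppose that a two-element subset $E_t$ of a finite set $U$
is given for each vertex $t$. We define a scheme whose indices are the
vertices and the arcs of $\Gamma$. For each arc $a=(s,t)$ there is an
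upper pair $s\tr a$ and a lower pair $t\tr a$, and there are no other
pairs. We put
\[
E_a=E_t,\qquad K_a=E_s\cup E_t,\qquad
K_s=\bigcup\setm{K_{a'}}{a'\text{ is an arc leaving }s}.
\]
Given an automorphism $g_a$ of $D$ for each arc $a=(s,t)$, we let
$g_{sa}=g_a$ and we let $g_{ta}$ be the identity. Here $t\dep a\dep s$,
so the cycles of $\dep$ are the directed cycles of $\Gamma$, read
backwards.

\begin{definition}\label{D:Adm}
The scheme of $\Gamma$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] the sets $E_t$, for vertices $t$, are pairwise distinct;
\item[(A2)] the sets $K_a$, for arcs $a$, are pairwise incomparable;
\item[(A3)] $K_a\not\subseteq K_t$ whenever the arc $a$ enters $t$.
\end{itemize}
\end{definition}

By (A1), the set $I(E_t)$ consists of $t$ and the arcs entering $t$. So
all coordinates of $b_t(d)$ are equal to $d$. For an arc $a=(s,t)$ we put
\[
\sff_a(x)=(x\vee0_{K_a})\wedge1_{E_t}.
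\]

\begin{lemma}\label{L:Transport}
Suppose that the scheme is admissible, and let $a=(s,t)$ be an arc. Let
$x\in L(D)$ and $d\in D$ be such that either $X=E_s$ and $d=g_a(x_s)$, or
$a\in I(X)$ and $d=x_a$. Then $\sff_a(x)$ has support $E_t$, its
coordinates at $t$ and at $a$ equal $d$, and its other coordinates equal
$1$. In particular, $\sff_a(x)=b_t(d)$ if $a$ is the only arc
entering~$t$.
\end{lemma}

\begin{proof}
The element $y=x\vee0_{K_a}$ has support $K_a$, and $y_a=\rho_a(x)=d$. In
the first case this uses that neither $t$ nor $a$ is active at $E_s$. By
(A2), $a$ is the only arc active at $K_a$, and by (A3), $t$ is not active
at $K_a$. Hence $\lambda_t(y)=\lambda_a(y)=d$, while $\lambda_{a'}(y)=1$
for every other arc $a'$ entering $t$. Now apply Lemma~\ref{L:Lattice}.
\end{proof}

Directed cycles already give one of our results.

\begin{theorem}\label{T:INFB}
Some locally finite subvariety of $\SD_3$ is inherently nonfinitely
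based.
\end{theorem}

\begin{proof}
For $r\geq5$, take $\ZZ/r\ZZ$ both as $U$ and as the set of vertices,
with arcs $(t,t+1)$ and $E_t=\set{t,t+1}$. Then
$K_t=K_{(t,t+1)}=\set{t,t+1,t+2}$. The scheme is admissible, it has $2r$
indices, and at most two of them are active at any given set. Let $L_r$
be the lattice $L(\bZ)$, where one arc carries the shift $d\mapsto d+1$
and the others carry the identity. By Lemma~\ref{L:Transport}, the
composite of the $\sff_a$ around the cycle sends $b_0(d)$ to $b_0(d+1)$.
Hence $L_r$ is not locally finite.

Let $\bV$ be generated by the acyclic sublattices of all the $L_r$. By
Proposition~\ref{P:SD}, $\bV\subseteq\SD_3$. Put $N_k=2^{2^k}$. The
supports of the elements of a $k$-generated sublattice $M$ of $L_r$ form
a $k$-generated distributive lattice. So there are at most $N_k$ of them,
and $|I(M)|\leq2N_k$.

The free lattice of $\bV$ on $k$ generators is a subdirect product of
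such lattices $M$, all of them acyclic. By Corollary~\ref{C:Bound}, it
lies in a finitely generated variety, so it is finite. Thus $\bV$ is
locally finite.

If $r>N_k$, then $I(M)\neq I$, and so every $k$-generated sublattice $M$
of $L_r$ is acyclic. Therefore $L_r$ satisfies all identities of $\bV$ in
$k$ variables. It follows that every finitely based variety containing
$\bV$ contains some $L_r$.
\end{proof}

\section{The Dichotomy Lemma}\label{S:Dich}

From now on $m$ is a positive integer and $n=2m+7$.

\begin{notation}\label{No:Am}
Let $\bA_m$ be the variety of bounded distributive lattices, with $0$ and
$1$ as constants, equipped with automorphisms
$\sigma_1,\dots,\sigma_{2m}$ such that $\sigma_{m+h}=\sigma_h^{-1}$ for
$1\leq h\leq m$. Let $\two$ be its two-element member, which embeds into
every nontrivial member.
\end{notation}

Let $U=\set{0,\dots,n-1}$, with addition modulo $n$. Our digraph has
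vertices $t_0,\dots,t_{n-1}$ and $v_1,\dots,v_{2m}$. Its arcs are those
of the paths
\[
t_0\to t_1\to\cdots\to t_{n-1}\qquad\text{and}\qquad
t_{n-1}\to v_h\to t_0\quad(1\leq h\leq2m).
\]
We put
\[
E_{t_k}=\set{k,k+1},\qquad E_{v_h}=\set{3,h+4}.
\]
Note that $5\leq h+4\leq n-3$. For $D\in\bA_m$, we form $L(D)$ by letting
the arc $(v_h,t_0)$ carry $\sigma_h$, for each $h$, and all other arcs
the identity.

The sets $K_a$, for arcs $a$, are
\[
\set{k,k+1,k+2}\ \ (0\leq k\leq n-2),\qquad
\set{n-1,0,3,h+4},\qquad\set{0,1,3,h+4}.
\]
Moreover, $K_{t_k}=\set{k,k+1,k+2}$ for $k\leq n-2$,
$K_{t_{n-1}}=U\setminus\set{1,2,4,n-2}$, and $K_{v_h}=\set{0,1,3,h+4}$.
From these lists we read that
\begin{equation}\label{Eq:KK}
K_a\cap K_{t_k}=E_{t_k}\quad\text{for every arc }a\text{ entering }t_k.
\end{equation}
The scheme is admissible. Condition (A1) is clear. Condition (A2) holds
because the $K_a$ are distinct and none of those with four elements
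contains three consecutive residues. Condition (A3) follows from
\eqref{Eq:KK} and from $n-1\notin K_{v_h}$.

No index is active at a set with at most one, or at least $n-1$,
elements. The fibers over such sets are therefore singletons. Put
$e_u=0_{\set{u}}$, for $u\in U$. Then $e_u\leq x$ if and only if
$u\in X$, so the $e_u$ are exactly the atoms of $L(D)$. The sublattice
that they generate contains every $0_X$. It also contains every $1_X$,
because $1_U=0_U$ and $1_X=\bigwedge_{u\notin X}0_{U\setminus\set{u}}$
for $X\neq U$.

A \emph{basic polynomial} is a unary lattice polynomial whose parameters
are atoms. The $\sff_a$ are basic polynomials. We write
\[
E=E_{t_1},\qquad\beta=b_{t_1}.
\]
The fiber over $E$ is the lattice of all pairs $d\leq d'$ in $D$, and
$\beta$ is the diagonal embedding of $D$ into it. In particular,
$\beta(0)=0_E$ and $\beta(1)=1_E$.

\begin{lemma}\label{L:Poly}
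There are basic polynomials $\sfs_h$, for $1\leq h\leq2m$, and $\sfr_i$,
$\sfw_i$, for $i\in I$, given by terms independent of $D$, such that:
\begin{itemize}
\item[(i)] $\sfs_h(x)=\beta(\sigma_h(x_{t_1}))$ whenever $X=E$;
\item[(ii)] $\sfr_i(x)=\beta(x_i)$ whenever $i\in I(X)$;
\item[(iii)] $\sfw_i(\beta(d))=b_i(d)$ for all $d\in D$.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(iv)] if $x$, $y\in L(D)$ have different supports, then some basic
polynomial maps $\set{x,y}$ onto $\set{0_E,1_E}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:Transport} throughout. Note that $t_0$ is the only
vertex entered by more than one arc.

(i) Compose the $\sff_a$ along the cycle
$t_1\to\cdots\to t_{n-1}\to v_h\to t_0\to t_1$.

(ii) Replace $x$ by $x\wedge1_{E_t}$ if $i$ is a vertex $t$, and by
$\sff_i(x)$ if $i$ is an arc entering~$t$. The result has support $E_t$
and coordinate $x_i$ at $t$. Applying the $\sff_a$ along a path of
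positive length from $t$ to $t_1$, we obtain $\beta(\gamma(x_i))$, where
$\gamma$ is a product of maps $\sigma_h$ determined by the path. Since
the $\sigma_h$ are closed under inverses, a composite of maps $\sfs_h$
removes $\gamma$.

(iii) For a vertex $t\neq t_0$, compose the $\sff_a$ along the path from
$t_1$ to $t$ that avoids~$t_0$. For $t_0$, let $h'$ be the index of the
inverse of $\sigma_h$ and put
\[
\sfw_{t_0}(x)=\bigwedge_{h=1}^{2m}
\sff_{(v_h,t_0)}\bigl(\sfw_{v_h}(\sfs_{h'}(x))\bigr).
\]
For $x=\beta(d)$, the $h$th meetand has coordinate $d$ at $t_0$ and at
$(v_h,t_0)$, and $1$ elsewhere. So the meet is $b_{t_0}(d)$. Finally, for
an arc $a$ entering $t$, put
\[
\sfw_a(x)=\sfw_t(x)\wedge
\bigwedge\setm{0_{K_j}}{j\in I(E_t),\ j\neq a}.
\]
For each such $j$ we have $\lambda_j(0_{K_j})=0$. On the other hand,
$K_j$ contains $K_{a'}$ for some arc $a'\neq a$. By (A2), $a$ is not
active at $K_j$, whence $\lambda_a(0_{K_j})=1$. Thus
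$\sfw_a(\beta(d))=b_a(d)$.

(iv) We may assume that there is $u\in Y\setminus X$. Put
$T=E_{t_u}=\set{u,u+1}$. The polynomial
\[
z\mapsto
\Bigl(\bigl((z\wedge e_u)\vee0_{U\setminus\set{u}}\bigr)\wedge1_T\Bigr)
\vee0_T
\]
sends $y$ to $1_T$, and $x$ to $e_{u+1}\vee0_T=0_T$. Follow it by
$\sfr_{t_u}$.
\end{proof}

\begin{lemma}\label{L:Functor}
Applied to coordinates, a homomorphism $C\to D$ in $\bA_m$ induces a
lattice homomorphism $L(C)\to L(D)$. This preserves injectivity and
surjectivity. Moreover, $L$ commutes with ultraproducts, and
$L(\prod_kD_k)$ embeds into $\prod_kL(D_k)$ for every nonempty family
$(D_k)$.
\end{lemma}

\begin{proof}
There are finitely many supports, and for given supports the coordinates
of a join or a meet are fixed terms in the coordinates of the arguments.
This gives everything except surjectivity. If $C\to D$ is onto and
$x\in L(D)$, choose preimages $c_i$ of the $x_i$. Then the elements
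$\bigvee\setm{g_{ij}(c_i)}{i\in I(X),\ i\utr j}$, for $j\in I(X)$, are
the coordinates of a preimage of $x$.
\end{proof}

\begin{lemma}[The Dichotomy Lemma]\label{L:Dich}
Let $D\in\bA_m$. For a sublattice $M$ of $L(D)$, the following are
equivalent:
\begin{itemize}
\item[(i)] $M$ is not acyclic;
\item[(ii)] $M$ contains all atoms of $L(D)$;
\item[(iii)] $M=L(C)$ for some subalgebra $C$ of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii) Every directed cycle passes through all the $t_k$.
So, for each $k$, the set $I(M)$ contains $t_k$ and an arc $a$ entering
$t_k$. Choose $x$, $y\in M$ with $E_{t_k}\subseteq X\subseteq K_{t_k}$
and $E_{t_k}\subseteq Y\subseteq K_a$. By \eqref{Eq:KK}, $x\wedge y$ has
support $E_{t_k}$. As $E_{t_{u-1}}\cap E_{t_u}=\set{u}$, some element of
$M$ has support $\set{u}$. The only such element of $L(D)$ is $e_u$.

(ii)$\Rightarrow$(iii) The lattice $M$ contains all $0_X$ and $1_X$, and
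it is closed under basic polynomials. By Lemma~\ref{L:Poly}(i),
$C=\setm{d\in D}{\beta(d)\in M}$ is a subalgebra of $D$. By
Lemma~\ref{L:Poly}(ii), $M\subseteq L(C)$. The converse containment
follows from Lemmas~\ref{L:Poly}(iii) and~\ref{L:Basic}(iv).

(iii)$\Rightarrow$(i) holds because $I(L(C))=I$.
\end{proof}

For a congruence $\alpha$ of $D$, let $\widehat{\alpha}$ be the kernel of
the surjection $L(D)\to L(D/\alpha)$. For the largest congruence, this is
the kernel of the support map.

\begin{proposition}\label{P:Con}
Let $C$ and $D$ be nontrivial members of $\bA_m$.
\begin{itemize}
\item[(i)] A congruence of $L(D)$ either has the form $\widehat{\alpha}$
or contains the kernel of the support map.

\item[(ii)] $L(D)$ is subdirectly irreducible if and only if $D$ is.

\item[(iii)] Every isomorphism $\varphi\colon L(C)\to L(D)$ preserves
supports. If there is one, then $C\cong D$.
\end{itemize}
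\end{proposition}

\begin{proof}
(i) Let $\theta$ be a congruence of $L(D)$. By Lemma~\ref{L:Poly}(i), its
inverse image $\alpha$ under $\beta$ is a congruence of $D$. By
Lemmas~\ref{L:Poly}(ii),(iii) and~\ref{L:Basic}(iv), two elements of the
same fiber are congruent modulo $\theta$ exactly when their coordinates
are congruent modulo $\alpha$. So $\widehat{\alpha}\subseteq\theta$, with
equality unless $\theta$ identifies two elements with different supports.
In that case $(0,1)\in\alpha$, by Lemma~\ref{L:Poly}(iv).

(ii) follows from (i), since $\alpha\mapsto\widehat{\alpha}$ is an
order-embedding that preserves zero.

(iii) There is a permutation $\pi$ of $U$ with
$\varphi(e_u)=e_{\pi(u)}$, and $\varphi$ maps the fiber over $X$ onto the
fiber over $\pi(X)$. The two-element sets with a nontrivial fiber are the
$E_t$. So $\pi$ is an automorphism of the graph on $U$ whose edges are
the $E_t$. In this graph, $3$ is the only vertex of degree at least four,
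and its removal leaves the path $4,5,\dots,n-1,0,1,2$. The reversal of
the path exchanges $5$, which is adjacent to~$3$, with $1$, which is not.
Hence $\pi$ is the identity.

Consequently $\varphi$ commutes with the basic polynomials. The range of
$\beta$ is the image under $\sfr_{t_1}$ of the fiber over $E$, so
$\beta^{-1}\varphi\beta$ is a lattice isomorphism from $C$ onto~$D$. It
commutes with each $\sigma_h$ by Lemma~\ref{L:Poly}(i).
\end{proof}

\section{Subvarieties of $\bW_m$}\label{S:Subvar}

\begin{notation}\label{No:FW}
Let $\bF_m$ be the variety generated by the acyclic sublattices of all
$L(D)$, for $D\in\bA_m$. For a subvariety $\bB$ of $\bA_m$, let
$\Phi(\bB)$ be the variety generated by $\bF_m$ and the lattices $L(D)$,
for $D\in\bB$. We put $\bW_m=\Phi(\bA_m)$.
\end{notation}

By Proposition~\ref{P:SD}, $\bW_m$ is contained in $\SD_3$. By
Proposition~\ref{P:Con}(ii), the finite lattice $L(\two)$ is subdirectly
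irreducible. In particular it is not distributive.

\begin{lemma}\label{L:Fm}
The variety $\bF_m$ is finitely generated, and $L(\two)\notin\bF_m$.
\end{lemma}

\begin{proof}
The first assertion follows from Corollary~\ref{C:Bound}. Suppose that
$L(\two)\in\bF_m$. As $I$ is finite, Lemma~\ref{L:Functor} shows that the
generating class of $\bF_m$ is closed, up to isomorphism, under
ultraproducts and sublattices. By J\'onsson's Lemma there is a
homomorphism $\varphi$ from an acyclic sublattice $M$ of some $L(D)$ onto
$L(\two)$. We may take $M$ finitely generated, hence finite.

By Corollary~\ref{C:Bound}, $\theta_R\subseteq\ker\varphi$ for some
finite closed set $R$ of points of $M$. Choose $R$ minimal. It is
nonempty, because $M/\theta_\es$ is distributive. As $M$ is acyclic, some
point of $R$ is not a successor of any point of $R$. Removing it leaves a
closed set $R'$, and each class of $\theta_{R'}$ is a union of at most
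two classes of $\theta_R$.

By minimality there is $(x,y)\in\theta_{R'}$ with
$\varphi(x)\neq\varphi(y)$. By Lemma~\ref{L:Poly}(ii) or~(iv), some
polynomial of $L(\two)$ maps $\set{\varphi(x),\varphi(y)}$ onto
$\set{0_E,1_E}$. We lift this polynomial to $M$, apply it to $x$ and $y$,
and take the meet and the join of the results. In this way we may assume
that $x\leq y$, $\varphi(x)=0_E$, and $\varphi(y)=1_E$. The fiber of
$L(\two)$ over $E$ is a three-element chain; let $z\in M$ be a preimage
of its middle element. Then $x$, $(z\vee x)\wedge y$, and $y$ lie in one
class of $\theta_{R'}$, but in three different classes of $\theta_R$, a
contradiction.
\end{proof}

\begin{proposition}\label{P:SI}
Let $\bB$ be a subvariety of $\bA_m$. Up to isomorphism, the subdirectly
irreducible members of $\Phi(\bB)\setminus\bF_m$ are the lattices $L(D)$,
for subdirectly irreducible $D\in\bB$.
\end{proposition}

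\begin{proof}
Such a lattice $L(D)$ is subdirectly irreducible and contains $L(\two)$,
so it is not in $\bF_m$. Conversely, let $S\in\Phi(\bB)\setminus\bF_m$ be
subdirectly irreducible. By J\'onsson's Lemma and Lemma~\ref{L:Functor},
$S$ is a homomorphic image of a sublattice $M$ of $L(D)$, for some
$D\in\bB$. As $M$ is not acyclic, $M=L(C)$ for some $C\in\bB$, by
Lemma~\ref{L:Dich}. The variety $\bF_m$ contains the two-element lattice
$\set{0_\es,0_U}$, so $S$ is not distributive. By
Proposition~\ref{P:Con}(i),(ii), $S\cong L(C/\alpha)$ with $C/\alpha$
subdirectly irreducible.
\end{proof}

\begin{theorem}\label{T:Interval}
The map $\Phi$ is an isomorphism from the lattice of subvarieties of
$\bA_m$ onto the interval $[\bF_m,\bW_m]$ of the lattice of all lattice
varieties. Moreover, $\Phi(\bB)$ is finitely generated if and only if
$\bB$ is.
\end{theorem}

\begin{proof}
For $\bV$ in the interval, put $\Psi(\bV)=\setm{D\in\bA_m}{L(D)\in\bV}$.
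This class contains the trivial algebra, whose lattice is Boolean, and it
is a variety by Lemma~\ref{L:Functor}. Both $\Phi$ and $\Psi$ preserve
containment. Clearly $\Phi\Psi(\bV)\subseteq\bV$ and
$\bB\subseteq\Psi\Phi(\bB)$.

By Proposition~\ref{P:SI} applied to $\bA_m$, every subdirectly
irreducible member of $\bV$ lies in $\Phi\Psi(\bV)$. So
$\Phi\Psi(\bV)=\bV$. If $D\in\Psi\Phi(\bB)$ is subdirectly irreducible,
then the same proposition gives $L(D)\cong L(C)$ for some nontrivial
$C\in\bB$, and $D\cong C$ by Proposition~\ref{P:Con}(iii). So
$\Psi\Phi(\bB)=\bB$.

The last assertion follows from Lemma~\ref{L:Fm},
Proposition~\ref{P:SI}, and the inequalities
$|D|\leq|L(D)|\leq2^n|D|^{|I|}$.
\end{proof}

\section{Varieties of finite height}\label{S:FHC}

The variety $\Var(\two)$ is the least nontrivial subvariety of $\bA_m$.
It consists of the algebras in which every $\sigma_h$ is the identity. By
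Theorem~\ref{T:Interval}, the lattice variety
\[
\bG_m=\Phi(\Var(\two))
\]
is finitely generated, and $\Phi$ maps the covers of $\Var(\two)$ to
covers of $\bG_m$.

\begin{lemma}\label{L:Atoms}
For each of the following algebras $D\in\bA_m$, the variety $\Var(D)$
covers $\Var(\two)$:
\begin{itemize}
\item[(i)] the chain $H\cup\set{-\infty,+\infty}$, where $H$ is the
additive group generated by real numbers $\xi_1,\dots,\xi_m$, not all
zero, and $\sigma_h(x)=x+\xi_h$ for $h\leq m$;

\item[(ii)] the lattice of subsets of $\ZZ/p\ZZ$, for a prime $p$, where
$\sigma_1$ is the translation by $1$ and $\sigma_2,\dots,\sigma_m$ are
the identity.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $D\notin\Var(\two)$. Let $B\in\Var(D)$ have an element $b$
that is moved by some $\sigma_h$. It suffices to show that $D\in\Var(B)$.

(i) The identities of $D$ show that $H$ acts on $B$ by automorphisms
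$x\mapsto x+\gamma$, and that $x\leq x+\gamma$ for $\gamma\geq0$. The
stabilizer of $b$ is thus a proper convex subgroup of $H$. As $H$ is
Archimedean, it is zero. So $\gamma\mapsto b+\gamma$ is strictly
increasing, and its range together with $0$ and $1$ is a subalgebra of
$B$ isomorphic to $D$.

(ii) Choose a prime filter $P$ of $B$ containing exactly one of $b$ and
$\sigma_1(b)$. The map $x\mapsto\setm{k}{\sigma_1^{-k}(x)\in P}$ is a
homomorphism from $B$ to $D$, whose range contains a nonempty proper
subset of $\ZZ/p\ZZ$. Take a minimal such set in the range. Its distinct
translates are pairwise disjoint, so its size divides $p$, and it is a
singleton. Hence the homomorphism is onto.
\end{proof}

Regard $\bZ$, with $\sigma_1(x)=x+1$, as a member of $\bA_1$. This gives
our counterexample.

\begin{theorem}\label{T:FHC}
The lattice $L(\bZ)$ is infinite, it is generated by ten elements, and it
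belongs to $\SD_3$. The variety $\Var(L(\bZ))$ has finite height and is
not finitely generated.
\end{theorem}

\begin{proof}
Here $n=9$. By Lemma~\ref{L:Dich}, the nine atoms and $\beta(k)$, for any
one integer~$k$, generate $L(\bZ)$. So $\Var(L(\bZ))$ is not locally
finite, hence not finitely generated. It is contained in
$\Phi(\Var(\bZ))$, which covers $\bG_1$ by Lemma~\ref{L:Atoms}(i). By
distributivity, a subvariety $\bV$ of this cover is determined by
$\bV\cap\bG_1$ and $\bV\vee\bG_1$. There are finitely many possibilities
for the former, and two for the latter.
\end{proof}

\begin{theorem}\label{T:Covers}
The finitely generated variety $\bG_2$ has, within $\SD_3$, infinitely
many finitely generated covers, and $2^{\aleph_0}$ covers that are not
generated by their finite members.
\end{theorem}

\begin{proof}
The finite algebras of Lemma~\ref{L:Atoms}(ii) generate distinct
varieties, as the identities $\sigma_1^p(x)=x$ show. For a real number
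$\xi$, let $D_\xi$ be the algebra of Lemma~\ref{L:Atoms}(i) with
$\xi_1=1$ and $\xi_2=\xi$. It satisfies $x\leq\sigma_1^k\sigma_2^l(x)$
exactly when $k+l\xi\geq0$, so $\Var(D_\xi)$ determines $\xi$. As $D_\xi$
is infinite and one-generated, $\Var(D_\xi)$ is not finitely generated.
Now apply Theorem~\ref{T:Interval}. All finite members of
$\Phi(\Var(D_\xi))$ lie in $\bG_2$, since a finite member outside $\bG_2$
would generate this cover together with~$\bG_2$.
\end{proof}

Only countably many varieties are finitely based or have a decidable
equational theory. Hence we obtain the following.

\begin{corollary}\label{C:Covers}
There are $2^{\aleph_0}$ semidistributive varieties of finite height that
are not finitely based and have an undecidable equational theory.
\end{corollary}

\section{An undecidable equational theory}\label{S:Undec}

To get a finitely based example, we need terms that recognize the tuple
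of atoms $\vec e=(e_0,\dots,e_{n-1})$.

\begin{lemma}\label{L:pq}
There are $n$-ary lattice terms $p$ and $q$ such that, for every
nontrivial $D\in\bA_m$, we have $p(\vec e)=0_E$ and $q(\vec e)=1_E$ in
$L(D)$, while $p(\vec c)=q(\vec c)$ for all $\vec c\neq\vec e$ in
$L(D)^n$.
\end{lemma}

\begin{proof}
Let $F$ be the free lattice on $n$ generators. Let
$\eta\colon F\to L(\two)$ be the evaluation at $\vec e$; it is onto by
Lemma~\ref{L:Dich}. Let $\psi$ be the intersection of the kernels of the
evaluations at all tuples $\vec c\neq\vec e$, in all lattices $L(D)$.

Suppose that $\psi\subseteq\ker\eta$. The condition $\vec c\neq\vec e$ is
preserved by ultraproducts. So J\'onsson's Lemma and
Lemma~\ref{L:Functor} give a single tuple $\vec c\neq\vec e$, in some
$L(D)$, whose evaluation has its kernel contained in $\ker\eta$. The
sublattice $M$ generated by $\vec c$ then maps onto $L(\two)$, with
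$c_u\mapsto e_u$. By Lemmas~\ref{L:Fm} and~\ref{L:Dich}, $M=L(C)$ for
some~$C$. By Proposition~\ref{P:Con}(i),(iii), the map from $M$ onto
$L(\two)$ preserves supports. Hence $c_u$ has support $\set{u}$ for all
$u$, that is, $\vec c=\vec e$, a contradiction.

So there is $(p,q)\in\psi$ with $\eta(p)\neq\eta(q)$. Basic polynomials
lift to $F$, and their lifts preserve $\psi$. By Lemma~\ref{L:Poly}(ii)
or~(iv), we may thus assume that $\eta(p)=0_E$ and $\eta(q)=1_E$. The
same equalities hold in $L(D)$, which contains $L(\two)$.
\end{proof}

\begin{theorem}\label{T:Undec}
There is a finitely based subvariety of $\SD_3$ whose free lattice on
twelve generators has an unsolvable word problem.
\end{theorem}

\begin{proof}
There is a finitely presented group $G$, on two generators $\gamma_1$ and
$\gamma_2$, with unsolvable word problem, see \cite[Chapter~IV]{LySc}.
Put $\gamma_3=\gamma_1^{-1}$ and $\gamma_4=\gamma_2^{-1}$, and fix a
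finite semigroup presentation of $G$ on these four generators. Take
$m=2$, so that $n=11$. Let $D\in\bA_2$ be the lattice of subsets of $G$,
with $\sigma_h$ the left translation by $\gamma_h$.

Read $p$, $q$, and the $\sfs_h$ as terms in which eleven variables
$\vec u$ stand for the atoms. Let $x$ be a twelfth variable, and put
\[
x'=(x\vee p)\wedge q,\qquad\tau_h(x)=(\sfs_h(x')\vee p)\wedge q.
\]
For a nonempty word $w=\gamma_{h_1}\cdots\gamma_{h_k}$, put
$\tau_w(x)=\tau_{h_1}(\cdots\tau_{h_k}(x)\cdots)$.

Evaluate these terms in $L(D)$. If $\vec u\neq\vec e$, then $p=q$, so
$\tau_w(x)=p$ for all $w$ and~$x$. If $\vec u=\vec e$, then $x'$ ranges
over the fiber over $E$, and Lemma~\ref{L:Poly}(i) gives
$\tau_w(x)=\beta(w\cdot x'_{t_1})$. As $G$ acts faithfully on $D$, the
lattice $L(D)$ satisfies $\tau_v=\tau_w$ if and only if $v=w$ in $G$.

Let $\bV$ be the subvariety of $\SD_3$ defined by the identities
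$\tau_v=\tau_w$, for the relations $v=w$ of the presentation. It is
finitely based and contains $L(D)$. Since
$\tau_{vw}(x)=\tau_v(\tau_w(x))$, the pairs $(v,w)$ such that $\bV$
satisfies $\tau_v=\tau_w$ form a congruence of the free semigroup. Hence
$\bV$ satisfies $\tau_v=\tau_w$ whenever $v=w$ in $G$. The converse holds
because $L(D)\in\bV$. This reduces the word problem of $G$ to that of the
free lattice of $\bV$ on twelve generators.
\end{proof}

\section{Open problems}\label{S:Pbs}

The Finite Height Conjecture holds trivially within $\SD_1$, and by
Theorem~\ref{T:FHC} it fails within $\SD_k$ for all $k\geq3$. Our method
does not decide the remaining case.

\begin{problem}
Is every subvariety of $\SD_2$ of finite height finitely generated?
\end{problem}

Corollary~\ref{C:Covers} rests on a counting argument, so it says nothing
about any particular variety.

\begin{problem}
Is $\Var(L(\bZ))$ finitely based? Are the varieties $\bW_m$?
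\end{problem}

Finally, the variety of Theorem~\ref{T:Undec} is defined by identities
made for the purpose.

\begin{problem}
Is the equational theory of $\SD_3$ itself decidable?
\end{problem}

\end{document}
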